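\documentclass[12pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\title{Wall crossing for noncommutative crepant resolutions\\ in dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\cEnd}{\mathcal{E}nd}
\newcommand{\cHom}{\mathcal{H}om}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem 4.4}
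\newtheorem*{thmB}{Theorem 5.3}
\newtheorem*{thmC}{Theorem 5.4}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\begin{document}
\maketitle

\begin{abstract}
For many Gorenstein threefold singularities, every projective crepant resolution is a moduli space of stable modules over one noncommutative crepant resolution. We show that this principle fails in every dimension $n\geq4$, whichever noncommutative crepant resolution is chosen. The fourfold $x_1x_2x_3=u^4-v^4$ has a family of small projective resolutions, each with a tilting bundle, but no tilting bundle of any rank is common to all of them. The obstruction is a second Chern character inequality for toric vector bundles that remain locally free under flops.
\end{abstract}

\section{Introduction}

This article asks whether one quiver with relations can account for all the crepant resolutions of a singularity, as the McKay quiver does in dimension three. We exhibit a fourfold hypersurface that has noncommutative crepant resolutions, none of which has this property.

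Let $G\subset \mathrm{SL}(3,\kk)$ be finite. Every projective crepant resolution of $\AA^3/G$ is a moduli space of stable representations of the bound McKay quiver. This is due to Craw--Ishii \cite{CI} for abelian $G$ and to Yamagishi \cite{Yam} in general. Abdelgadir \cite{Abd} enlarged the GIT problem, for abelian $G$, so that wall crossing also connects $G$-Hilb with $[\AA^3/G]$; see \cite{AS} for a nonabelian example of such a construction. The algebra of the McKay quiver is a noncommutative crepant resolution (NCCR) in the sense of Van den Bergh \cite{VdB}, and the phenomenon persists for other NCCRs. A single NCCR produces all projective crepant resolutions of a Gorenstein affine toric threefold, by Ishii--Ueda \cite{IU}, and of a compound Du Val singularity, by Wemyss \cite{Wem}.

In higher dimensions one does not expect a prescribed algebra to work. The natural question is whether \emph{some} NCCR does. The corresponding question for derived categories is whether there is a vector bundle on the smooth locus that extends to a tilting bundle on every projective crepant resolution. Such bundles underlie Van den Bergh's treatment of threefold flops \cite{VdB3}. They also exist for the GIT quotients of generic quasi-symmetric representations, by \v{S}penko--Van den Bergh \cite{SV} and Halpern-Leistner--Sam \cite{HLS}. The closest negative result we know is the toric fourfold of \cite{SVt}, which has no NCCR made of modules of rank one. It does have an NCCR once higher rank is allowed. A negative answer to our question must therefore control bundles of all ranks.

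We begin with the toric sixfold
\[X_6=\{x_1x_2x_3=y_1y_2y_3y_4\}\subset\AA^7.\]
An ordering of the $x_i$ and of the $y_j$ determines a small projective resolution, called a \emph{staircase resolution}. Each of these has a tilting bundle. An equivariant tilting bundle is a vector space with twelve filtrations, and its first two Chern characters behave like the moments of a measure. If the bundle remains locally free on all staircase resolutions, these moments satisfy certain inequalities. A combinatorial argument forces some of the inequalities to be equalities, so that the summands cannot span the Grothendieck group.

\begin{thmA}
No equivariant tilting bundle on a staircase resolution of $X_6$ has locally free transform on every staircase resolution.
\end{thmA}

We then cut by two hyperplanes to obtain
\[X_4=\{x_1x_2x_3=u^4-v^4\}\subset\AA^5.\]
The staircase resolutions restrict to small resolutions of $X_4$. A Lefschetz argument lifts any common tilting bundle on these to an equivariant one on the sixfolds.

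\begin{thmB}
Each staircase resolution of $X_4$ has a tilting bundle, but these resolutions have no common tilting bundle. The same holds for $X_6$.
\end{thmB}

\begin{thmC}
Let $n\geq4$ and $X=X_4\times\AA^{n-4}$. Then $X$ has NCCRs. For every NCCR $\Lambda$ of $X$ there is a projective crepant resolution of $X$, itself carrying a tilting bundle, which is not the coherent component of the moduli space of $\theta$-stable $\Lambda$-modules for any generic $\theta$.
\end{thmC}

These theorems concern several resolutions at once. They do not decide Van den Bergh's conjecture that every Gorenstein affine toric variety has an NCCR \cite[Conjecture 3.7]{ICM}; see \cite{HN} for recent work on that problem.

Section 2 recalls what we need about tilting bundles and toric geometry. Section 3 proves the inequality, Section 4 applies it to $X_6$, and Section 5 treats the fourfold and its moduli spaces.

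\subsubsection*{Conventions and Notation}
We work over an algebraically closed field $\kk$ of characteristic zero. Resolutions are smooth varieties. A resolution is \emph{small} if its exceptional locus has codimension at least two. A reflexive sheaf on one small resolution determines a reflexive sheaf on any other, called its \emph{transform}.

\section{Background}

\subsection{Tilting bundles and moduli}

Let $X=\Spec R$ be a normal Gorenstein variety. An NCCR is an algebra $\Lambda=\End_R(M)$, with $M\neq0$ reflexive, that is maximal Cohen--Macaulay and has finite global dimension. The module $M$ is then locally free on the smooth locus of $X$.

Let $\pi:Y\to X$ be a small projective resolution. A vector bundle $\TT$ on $Y$ is \emph{tilting} if $H^i(\cEnd\,\TT)=0$ for $i>0$ and $\TT$ generates the derived category of quasicoherent sheaves. In that case $\RHom(\TT,-)$ identifies $D^b(Y)$ with the perfect complexes over $\End(\TT)$. This algebra is an NCCR; it is Cohen--Macaulay because $R\pi_*\cEnd\,\TT$ is self-dual. By the Koszul complex, a tilting bundle restricts to a tilting bundle on the zero locus of a regular sequence of global functions.

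\begin{defn}
A \emph{common tilting bundle} for a family of small resolutions of $X$ is a vector bundle on the smooth locus of $X$ that extends to a tilting bundle on each of them.
\end{defn}

Given an NCCR and a decomposition $M=\bigoplus M_i$, consider $\Lambda$-modules of dimension vector $(\rank M_i)$. For a generic stability parameter $\theta$ there is a fine moduli space of $\theta$-stable modules \cite{King,VdB}. Its unique component birational to $X$ is the \emph{coherent component} $Y_\theta$. We use two known results. The first adapts the method of Bridgeland--King--Reid.

\begin{thm}[{\cite[Theorem 6.3.1]{VdB}}]\label{BKR}
If $\dim(Y_\theta\times_XY_\theta)\leq\dim X+1$, then $Y_\theta$ is a crepant resolution and its tautological bundle is tilting.
\end{thm}

\begin{thm}[{\cite[Theorem 1.2]{TU}}]\label{TU}
Let $\pi:Y\to X$ be a projective morphism to an affine variety, with $R\pi_*\OO_Y=\OO_X$ and fibres of dimension at most two. If $R^2\pi_*L^{-1}=0$ for some ample and globally generated line bundle $L$, then $Y$ has a tilting bundle.
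\end{thm}

\subsection{Staircase resolutions}\label{stair}

A \emph{cell} is a pair $c=(i,j)$, also written $ij$, with row $1\leq i\leq3$ and column $1\leq j\leq4$. The variety $X_6$ is toric. Its cone is generated by the twelve vectors $\rho_{ij}=(e_i,e_j)\in\ZZ^3\oplus\ZZ^4$, in the lattice that they span. Let $T$ be its torus. The nonzero faces of the cone correspond to rectangles $I\times J$ of cells.

Let $\omega$ be a total order on the rows together with a total order on the columns. The chains in the resulting product order on cells are the cones of a smooth fan. This is the staircase triangulation of $\Delta_2\times\Delta_3$, see \cite[Section 6.2]{DRS}. We obtain a small resolution
\[\pi:Y^\omega_6\longrightarrow X_6.\]
Reversing both orders gives the same resolution, and there are $72$ in all. A maximal chain $\gamma$ has six cells and meets every row and column. On its chart, with coordinates $z_c$ for $c\in\gamma$, we have
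\begin{equation}\label{chart}
x_i=\prod_{j:\,ij\in\gamma}z_{ij},\qquad y_j=\prod_{i:\,ij\in\gamma}z_{ij}.
\end{equation}
The fibres over the orbit of $I\times J$ have dimension $\min(|I|,|J|)-1$. The fibre $Z$ over the origin is reduced, by \eqref{chart}. It contains all the fixed points, so every nonempty closed $T$-invariant subset meets $Z$.

An \emph{oriented square} is a symbol $w=(ii'|jj')$ with $i\neq i'$ and $j\neq j'$. Its \emph{diagonals} are $w^+=\{ij,i'j'\}$ and $w^-=\{ij',i'j\}$, and its reverse is $\bar w=(i'i|jj')$. We identify $(ii'|jj')$ with $(i'i|j'j)$. On $3\times4$ matrices $a=(a_c)$ define
\[\ell_w(a)=a_{ij}+a_{i'j'}-a_{ij'}-a_{i'j}.\]
The chart of $X_6$ given by a square is the product of a threefold node and a torus. Let $C_w\cong\PP^1$ be an exceptional fibre over it. Equivariant line bundles correspond to integer matrices $a$, and the degree on $C_w$ is $\pm\ell_w(a)$, with a sign depending only on $w$ and $\omega$.

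Number the rows and columns according to $\omega$. Adjacent maximal chains differ across a square with consecutive rows and consecutive columns. Hence one of the two matrices $a_{ij}=\pm\, i\cdot j$ defines a line bundle $L$ of degree one on every complete invariant curve. This bundle is ample and globally generated, and $\pi$ is projective.

\subsection{Equivariant sheaves}

All filtrations will be finite, decreasing and indexed by $\ZZ$. A set of filtrations of a vector space $E$ is \emph{split} if there is a basis such that every term of every filtration is spanned by a subset of it. Such a basis is \emph{adapted}. Any two filtrations are split.

By Klyachko \cite{Kly}, see also \cite{Per}, an equivariant reflexive sheaf on $Y_6^\omega$ is a finite-dimensional vector space $E$ with a filtration $F_c$ for each cell. Its transforms have the same filtrations. We say that the sheaf \emph{splits on} a set of cells if their filtrations are split. It is locally free precisely when it splits on every chain.

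For a vector $e$ of an adapted basis put $a_c(e)=\max\{p: e\in F_c^p\}$. For a maximal chain $\gamma$ and a vector bundle, the tuples $(a_c(e))_{c\in\gamma}$ are the weights of the fibre at the fixed point of $\gamma$, evaluated on the $\rho_c$, up to an overall sign convention.

\section{Moments of filtrations}

Fix a staircase resolution $Y=Y_6^\omega$. We first describe equivariant tilting bundles where the fibres of $\pi$ are curves. This part is in the spirit of \cite{VdB3}.

\begin{lemma}\label{prism}
Let $\NN$ be an equivariant vector bundle on $Y$ with $H^1(\cEnd\,\NN)=0$. Then $\NN$ splits on every rectangle with two rows or two columns.
\end{lemma}

\begin{proof}
The part of $Y$ over the chart of the rectangle is the product of a torus and a smaller staircase resolution $Y'$. The filtrations of the rectangle define a bundle $\NN'$ on $Y'$ with $H^1(\cEnd\,\NN')=0$. The central fibre $C$ of $Y'$ is a reduced chain of projective lines. All fibres have dimension at most one, so $H^1$ is right exact on coherent sheaves on $Y'$.

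A vector bundle on a chain of projective lines is a sum of line bundles \cite{MT}. For $\NN'|_C$ the decomposition can be made equivariant, since a finite-dimensional algebra with a torus action is local whenever its invariant subalgebra is. Every equivariant line bundle on $C$ extends to $Y'$, because the degrees $\pm\ell_w(a)$ on the components can be prescribed freely. So there is a sum $\mathcal S$ of equivariant line bundles on $Y'$ with $\mathcal S|_C\cong\NN'|_C$ equivariantly.

Put $\HH=\cHom(\mathcal S,\NN')$. Right exactness gives $H^1(\HH|_C)=H^1(\cEnd\,\NN'|_C)=0$, and then $H^1(\HH)=0$ by the graded Nakayama lemma. The ideal $I_C$ is generated by global functions, so $H^1(I_C\HH)=0$. The isomorphism on $C$ therefore lifts to an equivariant map $\mathcal S\to\NN'$. Its degeneracy locus is closed, invariant and disjoint from $C$, hence empty.
\end{proof}

For two filtrations $F,G$ of $E$, let $\langle F,G\rangle$ be the sum, over a basis adapted to both, of the product of the two weights. This is the scalar product of filtrations familiar from the theory of semistability \cite{Tot}. When all weights are nonnegative,
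\begin{equation}\label{scalar}
\langle F,G\rangle=\sum_{p,q\geq1}\dim(F^p\cap G^q).
\end{equation}

\begin{defn}
The \emph{moment functional} of an equivariant reflexive sheaf $\NN=(E,F_c)$ is the linear functional $\mu_\NN$, on polynomials of degree at most two in the $a_c$, given by
\[\mu_\NN(1)=\dim E,\qquad \mu_\NN(a_c)=\sum_p p\dim(F_c^p/F_c^{p+1}),\qquad \mu_\NN(a_ca_{c'})=\langle F_c,F_{c'}\rangle.\]
\end{defn}

If $\NN$ splits on the cells that occur in a polynomial $\phi$, then $\mu_\NN(\phi)=\sum_e\phi(a(e))$, summed over an adapted basis.

\begin{defn}
A \emph{window} is a collection of affine functions $f_w=\ell_w-n_w$, with $n_w\in\ZZ$ and $f_{\bar w}=1-f_w$, for which there is a rational matrix $\delta$ with $0<f_w(\delta)<1$ for all $w$. A sheaf \emph{lies in the window} if it splits on every square $w$ and $f_w(a(e))\in\{0,1\}$ for each vector $e$ of a basis adapted to that square.
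\end{defn}

\begin{lemma}\label{diag}
Let $w,w'$ have different underlying squares. The union of a diagonal of $w$ and a diagonal of $w'$ is a chain for some $\omega$.
\end{lemma}

\begin{proof}
View cells as edges of the complete bipartite graph on rows and columns. Each diagonal is a matching with two edges. Their union contains a cycle only if it is a four-cycle, in which case the squares coincide. So the union is a disjoint union of paths. Traverse these paths in turn, and order the rows and the columns by first appearance.
\end{proof}

\begin{prop}\label{positive}
Suppose that $\NN$ lies in a window $(f_w)$ and has locally free transform on every staircase resolution. Then for all oriented squares $w,w'$,
\[\mu_\NN(f_wf_{w'})\geq0\qquad\text{and}\qquad\mu_\NN\big(f_w(1-f_w)\big)=0.\]
\end{prop}

\begin{proof}
The equality, and the inequality for $w'\in\{w,\bar w\}$, follow by computing in a basis adapted to $w$. Assume that the underlying squares differ. Write $f_w=p-q$, where
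\[p=\sum_{c\in w^+}a_c,\qquad q=n_w+\sum_{c\in w^-}a_c.\]
Define the sum of two filtrations by $(F+G)^k=\sum_{r+s=k}F^r\cap G^s$. A basis adapted to $F$ and $G$ is adapted to $F+G$, and the weights add. Let $P$ be the sum of the two filtrations on $w^+$. Let $Q$ be the sum of those on $w^-$, with weights shifted by $n_w$. In a basis adapted to $w$ we have $p\geq q$, so $Q^k\subset P^k$ for all $k$. Define $p',q',P',Q'$ from $w'$ in the same way.

By Lemma \ref{diag} and the hypothesis, $\NN$ splits on $w^+\cup w'^+$. Computing in a basis adapted to this set gives $\mu_\NN(pp')=\langle P,P'\rangle$. The same applies to the other three pairs of diagonals, each with its own basis. Therefore
\[\mu_\NN(f_wf_{w'})=\langle P,P'\rangle-\langle P,Q'\rangle-\langle Q,P'\rangle+\langle Q,Q'\rangle.\]
The right side is unchanged when all weights are shifted by one constant, so we may use \eqref{scalar}. It then becomes
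\[\sum_{k,l\geq1}\dim\frac{P^k\cap P'^{\,l}}{(P^k\cap Q'^{\,l})+(Q^k\cap P'^{\,l})},\]
because the two subspaces in the denominator intersect in $Q^k\cap Q'^{\,l}$.
\end{proof}

The next example shows that lying in a window is not enough.

\begin{ex}
Use only three columns, and take $f_w=\ell_w$ for $i<i'$ and $j<j'$. Let $E=\kk^2$. At the cells $13$, $22$, $31$ take filtrations with weights $0,1$, defined by three distinct lines. At the other cells take the single weight $0$. Tensor with a line bundle $b$ such that $\ell_{12|12}(b)=\ell_{23|23}(b)=0$ and $\ell_{12|23}(b)=\ell_{23|12}(b)=1$. The result lies in the window and is locally free for the standard ordering, but $\mu(f_{12|23}f_{23|12})=-1$. It ceases to be locally free when the order of the columns is reversed.
\end{ex}

\section{Tilting bundles on staircase resolutions}

We first check that a single staircase resolution presents no obstruction.

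\begin{prop}\label{exist}
Every staircase resolution $Y$ of $X_6$ has a tilting bundle.
\end{prop}

\begin{proof}
Toric singularities are rational, so by Theorem \ref{TU} it suffices to show $H^2(Y,L^{-1})=0$ for the bundle $L$ of Section \ref{stair}. Since $H^2$ is right exact, the graded Nakayama lemma reduces this to $H^2(Z,L^{-1})=0$.

The fibre $Z$ is the union of the orbit closures of chains meeting every row and column. Its two-dimensional components $S_1,S_2,S_3$ correspond to
\[\{11,22,33,34\},\qquad\{11,22,23,34\},\qquad\{11,12,23,34\}.\]
Each is $\PP^1\times\PP^1$, and $L$ restricts to $\OO(1,1)$. The other components do not affect $H^2$. The intersections $S_1\cap S_2$ and $S_3\cap(S_1\cup S_2)$ are each a single reduced line of a ruling. Hence $L^{-1}$ on $S_1\cup S_2\cup S_3$ is filtered by the sheaves $\OO_{S_2}(-1,-1)$, $\OO_{S_1}(-2,-1)$ and $\OO_{S_3}(-2,-1)$, none of which has $H^2$.
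\end{proof}

Let $\TT$ be an equivariant tilting bundle on $Y$. Write $\operatorname{add}\TT$ for the equivariant direct summands of finite sums of twists of $\TT$ by characters.

\begin{lemma}\label{window}
There is a window in which every object of $\operatorname{add}\TT$ lies.
\end{lemma}

\begin{proof}
These objects split on squares by Lemma \ref{prism}. Since $H^1$ is right exact over the chart of a square, $H^1(C_w,\cEnd\,\TT)=0$. So the degrees of the summands of $\TT|_{C_w}$ differ by at most one. They are not all equal to one integer $k$, since $\RHom(\TT,\OO_{C_w}(k-1))$ would then vanish. Thus $\ell_w(a(e))$ takes exactly two values $n_w$ and $n_w+1$ for $\TT$, and takes no others for objects of $\operatorname{add}\TT$. The matrix $\delta_c=\mu_\TT(a_c)/\rank\TT$ satisfies $0<f_w(\delta)<1$.
\end{proof}

The following lemma is where the fourth column is needed.

\begin{lemma}\label{simplex}
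For every window there are a set $J$ of three columns, and five functions $s_0,\dots,s_4$ among the $f_w$, such that
\[s_0+s_1+s_2+s_3+s_4=1\]
and the linear parts of $s_1,\dots,s_4$ form a basis of the span of the $\ell_w$ with columns in $J$.
\end{lemma}

\begin{proof}
For columns $j\neq j'$, the function
\[t(j,j')=f_{12|jj'}+f_{23|jj'}+f_{31|jj'}\]
has zero linear part, so it is an integer constant. Evaluation at $\delta$ shows that it is $1$ or $2$. Also $t(j,j')+t(j',j)=3$. Draw an arrow $j\to j'$ when $t(j,j')=1$. There are six arrows on four columns, so some column $j_1$ has two outgoing arrows. Name their heads $j_2,j_3$ so that $j_2\to j_3$, and let $J=\{j_1,j_2,j_3\}$.

Arrange the functions $f_{ii'|jj'}$ in a $3\times3$ array, with rows indexed by $ii'=12,23,31$ and columns by $jj'=j_1j_2,\,j_2j_3,\,j_3j_1$. The column sums are $1,1,2$. Each row sum is likewise $1$ or $2$, so the row sums are $1,1,2$ in some order. Let $s_1,\dots,s_4$ be the entries whose row and column both have sum $1$, and let $f_w$ be the entry whose row and column both have sum $2$. Adding the two rows of sum $1$ gives
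\[s_1+s_2+s_3+s_4+(2-f_w)=2.\]
Take $s_0=f_{\bar w}=1-f_w$. The linear parts in each row and column of the array sum to zero, so those of $s_1,\dots,s_4$ span the required space, which has dimension four.
\end{proof}

\begin{thm}\label{toric}
No equivariant tilting bundle on a staircase resolution of $X_6$ has locally free transform on every staircase resolution.
\end{thm}

\begin{proof}
Suppose that $\TT$ on $Y$ is such a bundle. Take the window of Lemma \ref{window}, and $J,s_0,\dots,s_4$ as in Lemma \ref{simplex}. Proposition \ref{positive} applies to every $\NN\in\operatorname{add}\TT$. For each $k$ it gives
\[0=\mu_\NN\big(s_k(1-s_k)\big)=\sum_{l\neq k}\mu_\NN(s_ks_l),\]
with every term on the right nonnegative. Hence
\begin{equation}\label{vanish}
\mu_\NN(s_ks_l)=0\qquad\text{for all }k\neq l\text{ and all }\NN\in\operatorname{add}\TT.
\end{equation}

The quadratic parts of these ten products span all quadratic forms in the linear parts of $s_1,\dots,s_4$. Indeed, the products with $k,l\geq1$ give the mixed monomials, and the products $s_0s_k$ then give the squares. Number the rows according to the ordering that defines $Y$, and let $J=\{j<j'<j''\}$ in that ordering. There is then a linear combination $\phi$ of the ten products whose quadratic part is
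\[\ell_{12|jj'}\cdot\ell_{23|j'j''}.\]
In particular $\phi\neq0$.

Every cell of the first square is less than or equal to every cell of the second. Thus each monomial of $\phi$ involves only cells in one chain of $Y$, and its moment is a sum over the weights of the fibre at a fixed point. It follows that $\NN\mapsto\mu_\NN(\phi)$ is additive on exact sequences of equivariant vector bundles on $Y$.

Let $L_a$ be the equivariant line bundle with matrix $a$. The complex $\RHom(\TT,L_a)$ is a perfect complex of graded $\End(\TT)$-modules. Therefore $L_a$ is equivariantly quasi-isomorphic to a bounded complex with terms in $\operatorname{add}\TT$. Additivity and \eqref{vanish} give
\[\phi(a)=\mu_{L_a}(\phi)=0.\]
This holds for every integer matrix $a$, contradicting $\phi\neq0$.
\end{proof}

\section{Application to moduli of quiver representations}

Let $\zeta$ be a primitive fourth root of unity, and put $g_1=\sum_jy_j$ and $g_2=\sum_j\zeta^jy_j$. Define
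\[X_5=\{g_1=0\}\subset X_6,\qquad X_4=\{g_1=g_2=0\}\subset X_6.\]
The substitution $y_j=\zeta^{2j}u+\zeta^jv$ identifies $X_4$ with the hypersurface $x_1x_2x_3=u^4-v^4$. Let $Y_d^\omega\subset Y_6^\omega$ be the scheme-theoretic preimage of $X_d$.

\begin{lemma}\label{cut}
The map $(g_1,g_2):Y_6^\omega\to\AA^2$ is smooth. The morphism $Y_4^\omega\to X_4$ is a small projective resolution, and $Y_4^\omega\times_{X_4}Y_4^\omega$ has dimension four.
\end{lemma}

\begin{proof}
A maximal chain has exactly one cell in at least two columns $j,j'$. By \eqref{chart}, $y_j$ and $y_{j'}$ are then coordinates on its chart, and the other two $y$'s do not involve them. The corresponding Jacobian minor is $\zeta^{j'}-\zeta^j\neq0$. This proves smoothness.

On $X_4$, if two of the $y_j$ vanish then all do. So $X_4$ meets the singular locus of $X_6$ in the three $x$-axes, which form the singular locus of $X_4$. The fibres over the axes are curves, except for the two-dimensional fibre $Z$. The remaining assertions follow.
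\end{proof}

We call the $Y_4^\omega$ the \emph{staircase resolutions} of $X_4$. Let $R$ be the coordinate ring of $X_6$, let $\mm$ be the ideal of the origin, and let $\hat R$ be the completion. A hat on a scheme or sheaf denotes base change to $\hat R$. The schemes $\hat Y_d^\omega$ are regular.

The next lemma combines the usual lifting of tilting bundles, as in \cite{Kar}, with an argument of Keller--Murfet--Van den Bergh \cite{KMV} for grading rigid modules.

\begin{lemma}\label{lift}
Let $\TT'$ be a tilting bundle on $Y_4=Y_4^\omega$. There is an equivariant tilting bundle $\TT$ on $Y_6=Y_6^\omega$ with $\hat\TT|_{\hat Y_4}\cong\hat\TT'$.
\end{lemma}

\begin{proof}
The sequence $g_1,g_2$ is regular. The obstructions to lifting $\hat\TT'$ to successive infinitesimal neighbourhoods of $\hat Y_4$ therefore lie in sums of copies of $H^2(\cEnd\,\hat\TT')=0$. By Grothendieck's existence theorem it lifts to a bundle $\mathcal G$ on $\hat Y_6$. Nakayama's lemma, applied to $g_2$ and then $g_1$, gives $H^i(\cEnd\,\mathcal G)=0$ for $i>0$.

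Since $\kk$ has infinite dimension over $\QQ$, we can choose $\xi\in\operatorname{Lie}T$ such that $\chi\mapsto\langle\chi,\xi\rangle$ is injective on characters. The obstruction to lifting the derivation $\xi$ to $\mathcal G$ lies in $H^1(\cEnd\,\mathcal G)=0$. We obtain an operator $\nabla$ on the finite $\hat R$-module $M=H^0(\mathcal G)$ with $\nabla(rm)=\xi(r)m+r\nabla(m)$.

This operator preserves each $\mm^kM$. An eigenvalue on $\mm^kM/\mm^{k+1}M$ has the form $\alpha+\langle\chi,\xi\rangle$, where $\alpha$ is an eigenvalue on $M/\mm M$ and $\chi$ is the weight of a monomial of degree $k$ in the $x_i,y_j$. A given $\beta\in\kk$ therefore occurs for only finitely many $k$. So the generalized $\beta$-eigenspaces of the quotients $M/\mm^kM$ stabilize, and define a finite-dimensional subspace $M_\beta\subset M$. A function of weight $\chi$ sends $M_\beta$ to $M_{\beta+\langle\chi,\xi\rangle}$. After choosing representatives for the cosets of the character lattice in $\kk$, the module $M^{\rm gr}=\bigoplus M_\beta$ is graded by characters of $T$.

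Homogeneous lifts of a basis of $M/\mm M$ generate a graded submodule $M'$. For each $k$ the graded submodule $\mm^kM'$ is dense in $\mm^kM$, so it contains every homogeneous element of $\mm^kM$. Hence $M'=M^{\rm gr}$, and its completion is $M$.

Set $\TT=(\pi^*M^{\rm gr})^{\vee\vee}$. The reflexive sheaves $\hat\TT$ and $\mathcal G$ agree away from the exceptional locus, so they are isomorphic. Thus $\TT$ is locally free along $Z$, and everywhere by equivariance. The graded modules $H^i(\cEnd\,\TT)$, for $i>0$, have zero completion and so vanish.

Finally, let $L_a$ be an equivariant line bundle and let $K$ be the cone of
\[\RHom(\TT,L_a)\otimes^{\mathbf L}_{\End\TT}\TT\longrightarrow L_a.\]
It is equivariant and bounded above, with coherent cohomology, and $\RHom(\TT,K)=0$. By the Koszul complex and flat base change, its derived restriction to $\hat Y_4$ is right orthogonal to the generator $\hat\TT'$, hence zero. So $K$ vanishes along $Z$, and $K=0$ by equivariance. The $L_a$ generate the derived category, and therefore so does $\TT$.
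\end{proof}

\begin{thm}\label{common}
Each staircase resolution of $X_4$ has a tilting bundle, but these resolutions have no common tilting bundle. The same holds for $X_6$.
\end{thm}

\begin{proof}
Existence follows from Proposition \ref{exist} and restriction. A common tilting bundle for $X_6$ would restrict to one for $X_4$. Suppose then that there are tilting bundles $\TT'_\omega$ on the $Y_4^\omega$ that agree over the smooth locus of $X_4$. Lift them to equivariant tilting bundles $\TT_\omega$ by Lemma \ref{lift}.

Fix an ordering $\omega_0$. For any $\omega$, let $\FF$ be the transform of $\TT_{\omega_0}$ on $Y_6^\omega$. We show that $\FF$ is locally free, which contradicts Theorem \ref{toric}.

Let $V\subset X_6$ be the union of the charts of the rectangles with two rows or two columns. Its complement is the union of the four $y$-axes, which meets $X_5$ only at the origin. Let $W_d\subset\hat Y_d^\omega$ be the preimage of $V$. Since fibres have dimension at most two, the complement of $W_d$ has codimension at least three for $d=5,6$. For $d=4$ the complement is $Z$, of codimension two.

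By Lemma \ref{prism}, $\FF$ is locally free over $V$. So $\HH=\cHom(\hat\FF,\hat\TT_\omega)$ is a vector bundle on $W_6$. On $W_4$, the bundles $\hat\FF$ and $\hat\TT_\omega$ both agree with $\hat\TT'_\omega$ away from the exceptional locus. They are therefore isomorphic on all of $W_4$; let $\psi_4\in H^0(W_4,\HH)$ be an isomorphism. The algebra $\End(\hat\TT'_\omega)$ is Cohen--Macaulay of dimension four, so
\[H^1(W_4,\HH)\cong H^1(W_4,\cEnd\,\hat\TT'_\omega)\cong H^2_\mm\big(\End(\hat\TT'_\omega)\big)=0.\]

For $d=5,6$ let $\iota:W_d\to\hat Y_d^\omega$ be the inclusion. Its complement has codimension at least three in a regular scheme, so $\iota_*(\HH|_{W_d})$ and $R^1\iota_*(\HH|_{W_d})$ are coherent by Grothendieck's finiteness theorem \cite[Expos\'e VIII]{SGA}. Since $\hat Y_d^\omega$ is proper over $\hat R$, the module $H^1(W_d,\HH)$ is finitely generated. Consider the exact sequences
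\[0\to\HH|_{W_5}\xrightarrow{g_2}\HH|_{W_5}\to\HH|_{W_4}\to0,\qquad
0\to\HH\xrightarrow{g_1}\HH\to\HH|_{W_5}\to0.\]
Nakayama's lemma gives first $H^1(W_5,\HH)=0$ and then $H^1(W_6,\HH)=0$. Hence $\psi_4$ lifts to a map $\psi:\hat\FF\to\hat\TT_\omega$ on $W_6$.

The determinant of $\psi$ extends to a section of a line bundle on the regular scheme $\hat Y_6^\omega$. On $\hat Y_4^\omega$ this section can vanish only inside $Z$, which has codimension two, so it does not vanish there at all. Its zero locus is thus disjoint from the closed fibre, and is empty by properness. So $\psi$ is an isomorphism on $W_6$, and $\hat\FF\cong\hat\TT_\omega$ by reflexivity. Therefore $\FF$ is locally free along $Z$, and everywhere by equivariance.
\end{proof}

\begin{thm}
Let $n\geq4$ and $X=X_4\times\AA^{n-4}$. Then $X$ has NCCRs. For every NCCR $\Lambda$ of $X$ there is a projective crepant resolution of $X$, itself carrying a tilting bundle, which is not the coherent component of the moduli space of $\theta$-stable $\Lambda$-modules for any generic $\theta$.
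\end{thm}

\begin{proof}
The varieties $Y^\omega=Y_4^\omega\times\AA^{n-4}$ are small, hence crepant, projective resolutions of $X$. They have tilting bundles by Theorem \ref{common}, so $X$ has NCCRs.

Let $\Lambda=\End(M)$ be any NCCR, and suppose that each $Y^\omega$ is isomorphic over $X$ to some $Y_\theta$. Lemma \ref{cut} gives $\dim(Y^\omega\times_XY^\omega)=n$, so the tautological bundle is tilting by Theorem \ref{BKR}. Over the smooth locus of $X$, this bundle is a module over $\cEnd\,M$ of the same rank as $M$. By Morita theory it is $M$ tensored with a line bundle. That line bundle extends to $Y^\omega$, and after untwisting we see that $M$ is a common tilting bundle for the $Y^\omega$. Its restriction to $X_4\times\{0\}$ contradicts Theorem \ref{common}.
\end{proof}

\begin{rmk}
The proof allows the decomposition of $M$, and the multiplicities of its summands, to vary with $\omega$. The obstruction does not come from the derived categories themselves, since the toric resolutions $Y_6^\omega$ are derived equivalent by Kawamata \cite{Kaw}. They are also GIT quotients of $\AA^{12}$ by a single torus of rank six. Theorem \ref{common} shows that no vector bundle on the union of these quotients is tilting on each of them. We do not know whether there are two crepant resolutions of a toric singularity that already have no common tilting bundle.
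\end{rmk}

\end{document}
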